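\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Speed of Spread for Fractional Gradient Systems]
{Travelling Waves and the Speed of Spread for Fractional Gradient Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system $\partial_tu+(-\Delta)^{\alpha/2}u=-\nabla W(u)$ is considered, where $u$ has any number of components and $W$ is a smooth confining potential with a unique, nondegenerate global minimum, the ground state. Such a system has in general no comparison principle, and the weighted energies used for $\alpha=2$ are not available. For $0<\alpha\le1$, with no further assumption on $W$, it is shown that every metastable state is invaded by a travelling wave of positive speed, and that front-like solutions spread at a rate that is bounded above and below. For $\frac12<\alpha\le1$, in any dimension, a large enough seed of the ground state grows at linear speed no matter what surrounds it. This last statement is false for every $\alpha\in(1,2)$. The proofs rest on the positivity of an averaged stress tensor, which also gives a Liouville theorem for arbitrary bounded steady states.
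\end{abstract}

\maketitle

\section{Introduction}

The parabolic system
\begin{equation}\label{classical}
\partial_tu-\Delta u=-\nabla W(u),\qquad u(x,t)\in\R^m,
\end{equation}
is a basic model for moving phase boundaries. The local minima of $W$ are the phases, and one expects a phase of lower energy to replace a phase of higher energy at a finite, non-zero speed. For $m=1$ this was proved with the maximum principle in \cite{AW,FM}. For $m\ge2$ the proofs came thirty years later; see \cite{Risler,LMN,AK} and, for a recent account, \cite{OBR}. They use a special property of the Laplacian: in a moving frame, \eqref{classical} is again a gradient flow, for an energy with an exponential weight.

\smallskip
This paper treats the fractional system
\begin{equation}\label{sys}
\partial_tu+Au=-\nabla W(u),\qquad x\in\R^d,\quad u(x,t)\in\R^m .
\end{equation}
Here $A=(-\Delta)^{\alpha/2}$ with $0<\alpha<2$, that is,
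\[
Av(x)=\mathrm{p.v.}\int\big(v(x)-v(x+z)\big)K(z)\,dz,\qquad K(z)=c_{d,\alpha}|z|^{-d-\alpha}.
\]
The standing assumptions on $W\in C^\infty(\R^m)$ are
\begin{equation}\label{W}
\begin{gathered}
W(0)=0,\qquad D^2W(0)>0,\qquad W(\zeta)>0\quad(\zeta\ne0),\\
\zeta\cdot\nabla W(\zeta)>0\quad(|\zeta|\ge M)
\end{gathered}
\end{equation}
for some $M$. Thus $W$ is confining, and its global minimum is unique and nondegenerate, as is the case generically. We call $0$ the \emph{ground state}. Any other point $b$ with $\nabla W(b)=0$ and $D^2W(b)>0$ is a \emph{metastable state}. Nothing is assumed about the remaining critical points or the signs of the couplings.

\smallskip
For a single equation $\partial_tu+Au=g(u)$ the speed of spread is well understood. Engler \cite{Engler} showed that it is finite when the invaded state is linearly stable, and unbounded for large classes of $g\ge0$. He also constructed travelling waves for special bistable $g$ and suggested that they exist in general. This was confirmed in \cite{Chmaj,GZ,AKu}. The accelerating cases are analysed in \cite{CR,GH,CGZ,ZZ}, and cooperative systems in \cite{CY}. All these works depend on comparison arguments.

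\smallskip
For \eqref{sys} with $m\ge2$ both classical tools are lost. There is no comparison principle, and exponential weights are incompatible with the algebraic tail of $K$. Hamiltonian identities do survive; see \cite{CS,FS,BS}. For exponentially localized kernels, a Conley--Floer theory \cite{BB} forces fronts at a prescribed speed. That is a different problem from the invasion of a stable state, where the speed is one of the unknowns. Steady states of fractional systems with wells of equal depth are studied in \cite{GM}. We know of no earlier theorem that gives a wave invading a metastable state, or a positive speed of spread, for \eqref{sys} with a general potential.

\medskip
Both are obtained here when $\alpha\le1$. Every metastable state is invaded by a travelling wave (Theorem \ref{waves}), and solutions on the line that connect a metastable state to the ground state spread linearly in time (Theorem \ref{line}). If $\frac12<\alpha\le1$, then in any dimension
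\begin{equation}\label{inner}
\lim_{t\to\infty}\ \sup_{|x|\le c_*t}|u(x,t)|=0
\end{equation}
for some $c_*>0$, as soon as $u(\cdot,0)$ is small on one large ball, whatever bounded values it takes elsewhere (Theorem \ref{seed}). For each $\alpha\in(1,2)$ there is a potential for which this fails (Theorem \ref{sharp}).

The positive results are in fact proved under the condition
\begin{equation}\label{T}
W(\zeta)+\tfrac12(\alpha-1)_+\,\zeta\cdot\nabla W(\zeta)>0\qquad(\zeta\neq0).
\end{equation}
\emph{For $\alpha\le1$ this is no restriction.} For a given $W$ it also holds for $\alpha$ slightly above $1$. It holds for all $\alpha<2$ if $|\zeta|^2W(\zeta)$ is nondecreasing along rays.

\smallskip
The role of $\alpha=1$ can be seen from Derrick's scaling argument \cite{Derrick}. Compressing a one-dimensional pattern by a factor $s<1$ multiplies its potential energy by $s$ and its interaction energy by $s^{1-\alpha}$. If $\alpha\le1$, compression always lowers the energy. So every pattern is under tension, while the ground state is not, and the two cannot be at rest next to each other. If $\alpha>1$, a pattern can resist compression.

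Section 2 turns this observation into an estimate and uses it to prove a Liouville theorem and to construct the waves. Section 3 deals with the speed of spread. Section 4 collects the basic facts about \eqref{sys} that are used along the way.

\section{Steady States and Travelling Wave Solutions}

Let $\B=\{|\zeta|\le M\}\subset\R^m$. All solutions, including steady states and wave profiles, are understood to take values in $\B$. Since $M$ may be enlarged, this only means that they are bounded. Steady states, and solutions at times $t\ge1$, are smooth with uniform bounds on each derivative (Proposition \ref{basic}). We fix an exponent $0<\gamma<\min(\alpha,1)$, with $\gamma>\frac12$ if $\alpha>\frac12$. The letter $C$ denotes positive constants that depend only on $d,m,\alpha,\gamma,W,M$ and, where it occurs, $b$.

\begin{theorem}\label{liouville}
Assume \eqref{T}. There exist $\delta_1,R_1>0$ with the following property. If $Av+\nabla W(v)=0$ in $\R^d$ and $|v|\le\delta_1$ on some ball of radius $R_1$, then $v\equiv0$.
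\end{theorem}

This resembles the density estimates for minimizers in \cite{SV}, but $v$ need not be minimizing or stable, and no bound on its energy is assumed.

\begin{theorem}\label{waves}
Assume \eqref{T}, let $d=1$, and let $b$ be a metastable state. Then \eqref{sys} has a non-constant solution $u(x,t)=U(x+ct)$ with $c>0$ and $U(-\infty)=b$. As $x\to+\infty$,
\[
\nabla W(U(x))\to0,\qquad W(U(x))\to W(b)-c\int_\R|U'|^2<W(b).
\]
\end{theorem}

If the critical points of $W$ are isolated, it follows that $U$ connects $b$ to a critical point of lower energy. If $0$ is the only critical point below the level $W(b)$, then $U(+\infty)=0$.

\medskip
Both proofs use a stress tensor of the type introduced by Irving and Kirkwood \cite{IK}. For $v\in C_b^\infty(\R^d,\R^m)$ set
\begin{gather*}
\beta(x,z)=\tfrac14|v(x+z)-v(x)|^2K(z),\qquad k(x)=k[v](x)=\int\beta(x,z)\,dz,\\
\Sigma(x)=2k(x)I-(d+\alpha)\int\!\!\int_0^1\beta(x-\theta z,z)\,\frac{z\otimes z}{|z|^2}\,d\theta\,dz .
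\end{gather*}
The field $\Sigma$ is symmetric, smooth and bounded. It has no sign pointwise, so we average it with the probability densities
\[
\rho_r(x)=\mathrm{const}\cdot r^{-d}\big(1+|x|^2/r^2\big)^{-(d+\alpha)/2},\qquad r\ge1 .
\]
Their properties are listed in Lemma \ref{weights}.

\begin{lemma}\label{stress}
a) $(\dv\Sigma)_i=\partial_iv\cdot Av$.

b) Let $x_0\in\R^d$ and $\varphi(x)=\rho_r(x_0-x)^{1/2}$. Put $J=\int k[\varphi v]\ge0$ and $f=\rho_r*|v|^2$. Then at the point $x_0$
\begin{align}
|2J-\rho_r*(v\cdot Av)|&\le Cr^{-\alpha}f,\label{s1}\\
\rho_r*k+|\rho_r*\Sigma|&\le C(J+f),\label{s2}\\
\rho_r*\Sigma&\ge\big((1-\alpha)J-Cr^{-\alpha/2}(J+f)\big)I.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
We have $\int_0^1z\cdot\nabla_x\beta(x-\theta z,z)\,d\theta=\beta(x,z)-\beta(x,-z)$ and $\partial_iK=-(d+\alpha)z_i|z|^{-2}K$. Therefore
\begin{align*}
(\dv\Sigma)_i&=2\partial_ik+\tfrac12\,\mathrm{p.v.}\!\int|v(x+z)-v(x)|^2\,\partial_iK(z)\,dz\\
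&=2\partial_ik-\mathrm{p.v.}\!\int\big(v(x+z)-v(x)\big)\cdot\partial_iv(x+z)\,K(z)\,dz .
\end{align*}
The boundary term on $|z|=\epsilon$ is $O(\epsilon^{2-\alpha})$ by symmetry. Since $2\partial_ik=\int(v(x+z)-v(x))\cdot(\partial_iv(x+z)-\partial_iv(x))K\,dz$, part a) follows.

\smallskip
Symmetrization gives
\[
2J-\int\varphi^2v\cdot Av=\tfrac12\iint(\varphi(x)-\varphi(y))^2\,v(x)\cdot v(y)\,K(x-y)\,dx\,dy,
\]
so \eqref{s1} follows from \eqref{w2}. Next consider, in $L^2(K(z)\,dx\,dz)$, the functions
\[
Z=(\varphi v)(x+z)-(\varphi v)(x),\qquad Z_\theta=\varphi(x+\theta z)\big(v(x+z)-v(x)\big)
\]
for $0\le\theta\le1$. Then $\|Z\|^2=4J$ and
\[
Z-Z_\theta=\big(\varphi(x+z)-\varphi(x+\theta z)\big)v(x+z)-\big(\varphi(x)-\varphi(x+\theta z)\big)v(x).
\]
The substitution $z'=\theta z$ turns $K(z)\,dz$ into $\theta^\alpha K(z')\,dz'$. By \eqref{w2}, the second term thus has squared norm at most $Cr^{-\alpha}f$. The first is treated in the same way, with base point $x+z$. Hence $\|Z-Z_\theta\|^2\le Cr^{-\alpha}f$. Now $\rho_r*k=\frac14\|Z_0\|^2$, and for a unit vector $\omega$
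\[
\omega\cdot(\rho_r*\Sigma)\omega=\frac14\int_0^1\!\!\iint\Big(2|Z_0|^2-(d+\alpha)\frac{(\omega\cdot z)^2}{|z|^2}|Z_\theta|^2\Big)K\,dx\,dz\,d\theta .
\]
This proves \eqref{s2}. Replacing $Z_0$ and $Z_\theta$ by $Z$ changes the integral by at most $Cr^{-\alpha/2}(J+f)$. To evaluate the resulting integral, let $P_s=I+s\,\omega\otimes\omega$ and differentiate the identity
\[
|P_s^{-1}\xi|^\alpha=(1+s)\int(1-\cos\xi\cdot z)\,K(P_sz)\,dz
\]
at $s=0$. This yields
\begin{align*}
\int(1-\cos\xi\cdot z)\Big(2-(d+\alpha)\frac{(\omega\cdot z)^2}{|z|^2}\Big)K\,dz
&=|\xi|^\alpha-\alpha|\xi|^{\alpha-2}(\omega\cdot\xi)^2\\
&\ge(1-\alpha)|\xi|^\alpha .
\end{align*}
By Plancherel's theorem for $\varphi v\in H^1$, the integral with $Z$ is at least $(1-\alpha)J$. This proves \eqref{s3}.
\end{proof}

Fix $\mu,\delta_0,\Lambda>0$ such that
\[
\zeta\cdot\nabla W(\zeta)\ge\mu|\zeta|^2\quad(|\zeta|\le\delta_0),\qquad
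\zeta\cdot\nabla W(\zeta)+\Lambda|\zeta|^2\ge\mu|\zeta|^2\quad(\zeta\in\B).
\]
Note that every metastable state has $|b|>\delta_0$.

\begin{lemma}\label{tension}
Let $v\in C_b^\infty(\R^d,\B)$ satisfy $Av+\nabla W(v)+\kappa(x)v=h$ with $0\le\kappa\le\Lambda$. Put
\[
T=\Sigma+\big(W(v)+\tfrac12\kappa|v|^2\big)I,\qquad\cX=\{x:|v(x)|\ge\delta_0\}.
\]
There is a constant $r_0\geq 1$ such that for all $r\ge r_0$
\begin{equation}\label{upper}
\rho_r*\big(|v|^2+k+W(v)\big)+|\rho_r*T|\le C\rho_r*\big(\one_\cX+|h|^2\big).
\end{equation}
If \eqref{T} holds, then also
\begin{equation}\label{lower}
\rho_r*T\ge\big(C^{-1}\rho_r*|v|^2-C\rho_r*|h|^2\big)I .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{s1} and the equation,
\begin{equation}\label{virial}
2J=-\rho_r*\big(v\cdot\nabla W(v)+\kappa|v|^2-v\cdot h\big)+O(r^{-\alpha}f).
\end{equation}
Since $v\cdot\nabla W(v)\ge\mu|v|^2-C\one_\cX$, Young's inequality gives $J+f\le C\rho_r*(\one_\cX+|h|^2)$ for large $r$. Together with \eqref{s2} this proves \eqref{upper}. It also shows that $J\le C(f+\rho_r*|h|^2)$, because $\one_\cX\le\delta_0^{-2}|v|^2$.

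In \eqref{s3}, use $(1-\alpha)J\ge-(\alpha-1)_+J$ and insert \eqref{virial}. The terms containing $\kappa$ are nonnegative. So the smallest eigenvalue of $\rho_r*T$ is at least
\[
\rho_r*\Big(W(v)+\tfrac12(\alpha-1)_+v\cdot\nabla W(v)-|v||h|\Big)-Cr^{-\alpha/2}\big(f+\rho_r*|h|^2\big).
\]
The left side of \eqref{T} is at least $C^{-1}|\zeta|^2$ on $\B$, because $D^2W(0)>0$. Hence \eqref{lower} holds for large $r$.
\end{proof}

We also need Serre's inequality \cite[Theorem 2.3]{Serre}. If $d\ge2$ and $P$ is a smooth, compactly supported field of symmetric positive semidefinite $d\times d$ matrices on $\R^d$, then
\begin{equation}\label{serre}
\int(\det P)^{1/(d-1)}\le C\Big(\int|\dv P|\Big)^{d/(d-1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{liouville}]
A steady state on $\R$ is also one on $\R^2$, so we may assume $d\ge2$. Let $v\not\equiv0$ be a steady state. Put $\rho=\rho_{r_0}$, $f=\rho*|v|^2>0$, $\bar T=\rho*T$ and $p=d/(d-1)$. The two lemmas, with $\kappa=0$ and $h=0$, give
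\[
\dv\bar T=0,\qquad C^{-1}fI\le\bar T\le CfI,\qquad f\le C\rho*\one_\cX .
\]
In particular $\cX$ is not empty. Since $|\nabla v|\le C$, we have $f\ge C^{-1}$ within distance $1$ of $\cX$. Consequently
\begin{equation}\label{quant}
f\le C\rho*f^p .
\end{equation}

Let $f_s(x)$ be the mean of $f$ over the ball $B_s(x)$. We claim that for all $x$ and $s$
\begin{equation}\label{RH}
f_{2s}(x)\le Cf_s(x),\qquad\frac1{|B_s|}\int_{B_s(x)}f^p\le Cf_s(x)^p .
\end{equation}
These are the doubling and reverse H\"older inequalities known for adjoint solutions of elliptic equations \cite{FaS}. Their proof uses only the first two properties of $\bar T$, so after translating and rescaling we may take $x=0$, $s=1$. For $\psi=(9-|y|^2)_+^n$ with $n\ge3$ we have $\int\bar T:D^2\psi=0$ and
\[
\bar T:D^2\psi\ge n(9-|y|^2)_+^{n-2}\big(C^{-1}(n-1)|y|^2-C\big)f .
\]
For a fixed large $n$ the right side is nonnegative outside $B_1$, at least $f$ on $B_2\setminus B_1$, and at least $-Cf$ on $B_1$. This gives the first inequality. The second follows from the first and \eqref{serre}, applied to $\bar T$ times a cutoff function that equals $1$ on $B_1$ and vanishes outside $B_2$.

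Now let $s\ge1$. Averaging \eqref{quant} over balls and using \eqref{RH}, we get $f_s\le C\rho*(f_s)^p$. Doubling gives $f_s(y)\le Cf_s(x)$ for $|y-x|\le s$, and $\rho$ has mass at most $Cs^{-\alpha}$ outside $B_s$. Since $\sup f_s\le M^2$, the function $\phi=f_s/\sup f_s$ therefore satisfies
\[
\phi\le C_1\big(\phi^p+s^{-\alpha}\big)\quad\text{on }\R^d,
\]
with $C_1$ independent of $s$ and $v$. Fix $\epsilon\in(0,1)$ with $C_1\epsilon^{p-1}\le\frac13$, and then fix $s$ with $C_1s^{-\alpha}\le\epsilon/3$. The continuous function $\phi$ has supremum $1$ and never takes the value $\epsilon$. So $\phi>\epsilon$ everywhere. Also $\sup f_s\ge C^{-1}s^{-d}$, because $\cX\ne\emptyset$.

Thus $f_s$ has a positive lower bound on $\R^d$ that does not depend on $v$. But $f_s$ is the convolution of $|v|^2\le M^2$ with a fixed probability density. It would fall below this bound at the centre of a sufficiently large ball on which $|v|$ is sufficiently small.
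\end{proof}

\begin{proof}[Proof of Theorem \ref{waves}]
As in \cite{BNS}, we solve a modified problem together with a normalization that determines $c$, and then remove the modification. The main point is the lower bound for $c$ in Step 2.

\smallskip
\emph{Step 1: the modified problem.}
Choose $\delta,\mu_b>0$ such that the closed ball $\{|\zeta-b|\le2\delta\}$ lies in the interior of $\B$ and $(\zeta-b)\cdot\nabla W(\zeta)\ge\mu_b|\zeta-b|^2$ on it. Let $0\le\psi\le1$ be smooth, supported in this ball, and equal to $1$ for $|\zeta-b|\le\delta$. Put $G_0=\psi\nabla W+(1-\psi)\mu_b(\zeta-b)$. Let $\sigma$ be smooth and nondecreasing, with $\sigma=0$ on $(-\infty,-1]$ and $\sigma=1$ on $[0,\infty)$. For $L\ge1$ set $\kappa(x)=\Lambda\sigma(x-L)$ and
\[
G(x,\zeta)=(1-\sigma(x))G_0(\zeta)+\sigma(x)\nabla W(\zeta)+\kappa(x)\zeta .
\]
For $c\ge0$ we consider solutions $U:\R\to\B$ of
\begin{equation}\label{mod}
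cU'+AU+G(x,U)=0 .
\end{equation}
The product $\zeta\cdot G$ has a positive lower bound on $|\zeta|=M$. Moreover $(\zeta-b)\cdot G\ge\mu_b|\zeta-b|^2$ for $x\le-1$, and $\zeta\cdot G\ge\mu|\zeta|^2$ for $x\ge L$. Expanding squares, we find $\lambda>0$ and $q<1$, independent of $L$, such that $N_L(x,\zeta)=\zeta-G(x,\zeta)/\lambda$ maps $\R\times\B$ into $\B$ and
\[
|N_L(x,\zeta)-b|\le q|\zeta-b|\quad(x\le-1),\qquad|N_L(x,\zeta)|\le q|\zeta|\quad(x\ge L).
\]
With $S(t)=e^{-tA}$, equation \eqref{mod} is equivalent to
\[
U=\mathcal R_cN_L(\cdot,U),\qquad\mathcal R_cw(x)=\int_0^\infty\lambda e^{-\lambda t}\,(S(t)w)(x-ct)\,dt .
\]
The operator $\mathcal R_c$ is a convolution with a probability measure. By \eqref{smoothing} it gains $\alpha/2$ derivatives, uniformly in $c$. Hence all solutions are smooth, with bounds on their derivatives that do not depend on $c$ or $L$.

Iterating the inequality $|U-b|\le\mathcal R_c\big(q|U-b|+2M\one_{x>-1}\big)$ gives
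\begin{equation}\label{tail}
|U-b|\le2M\sum_{n\ge0}q^n\mathcal R_c^{n+1}\one_{x>-1}\le2M\sum_{n\ge0}q^n\mathcal R_0^{n+1}\one_{x>-1}=:\bar w .
\end{equation}
The second inequality holds because $\mathcal R_c$ preserves nondecreasing functions and $\mathcal R_c\le\mathcal R_0$ on them. By dominated convergence, $\bar w(-\infty)=0$. In the same way $|U|\le M\sum q^n\mathcal R_c^{n+1}\one_{x<L}$, so $U(+\infty)=0$.

Fix $\ell\ge1$ with $\bar w\le\delta/2$ on $(-\infty,-\ell]$, and define
\[
\mathcal M(U)=\max_{[-\ell,0]}|U-b| .
\]
By \eqref{mod}, $c|U'|\le C$. So there is $c_+$, independent of $L$, such that $\mathcal M(U)<\delta$ for every solution with $c=c_+$.

\smallskip
\emph{Step 2: a lower bound for the speed.}
Let $U$ solve \eqref{mod} with $\mathcal M(U)\le\delta$. Then $|U-b|\le\delta$ on $(-\infty,0]$, so that
\[
AU+\nabla W(U)+\kappa U=-cU'\quad\text{on }\R .
\]
Lemma \ref{tension} applies with $|h|\le Cc$. By Lemma \ref{stress} a),
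\begin{equation}\label{ham}
T'=-c|U'|^2+\tfrac12\kappa'|U|^2\ge-Cc .
\end{equation}
Since $U(-\infty)=b$ and $U(+\infty)=0$, the set $\cX$ has a largest point $x_0$. The bound on $U'$ gives $\rho_{r_0}*|U|^2(x_0)\ge C^{-1}$. Let $\bar T=\rho_{r_0}*T$ and $y>0$. Then \eqref{lower}, \eqref{upper} and \eqref{ham} give, respectively,
\begin{gather*}
\bar T(x_0)\ge C^{-1}-Cc^2,\qquad\bar T(x_0+y)\le Cy^{-\alpha}+Cc^2,\\
\bar T(x_0+y)\ge\bar T(x_0)-Ccy .
\end{gather*}
Thus $1\le C(y^{-\alpha}+cy+c^2)$. Fixing $y$ large, we obtain $c\ge c_->0$, with $c_-$ independent of $L$.

\smallskip
\emph{Step 3: a fixed point.}
Let $\mathcal K$ be the set of maps $\R\to\B$ whose $C^{\alpha/2}$ seminorm is at most a suitable constant. It is convex, and compact for locally uniform convergence. Let $\Pi$ be the nearest point projection of $\R$ onto $[0,c_+]$. The map
\[
(U,c)\mapsto\big(V,\ \Pi(c+\mathcal M(V)-\delta)\big),\qquad V=\mathcal R_cN_L(\cdot,U),
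\]
sends $\mathcal K\times[0,c_+]$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $(U_L,c_L)$, which solves \eqref{mod}. If $\mathcal M(U_L)>\delta$, then $c_L=c_+$, contrary to Step 1. If $\mathcal M(U_L)<\delta$, then $c_L=0$, contrary to Step 2. Therefore $\mathcal M(U_L)=\delta$ and $c_-\le c_L\le c_+$.

\smallskip
\emph{Step 4: the limit.}
Along a sequence $L\to\infty$ the pairs $(U_L,c_L)$ converge locally to a solution of $cU'+AU+\nabla W(U)=0$ with $c\ge c_-$ and $\mathcal M(U)=\delta$. By \eqref{tail}, $U(-\infty)=b$, so $U$ is not constant. The bounded function $T=\Sigma+W(U)$ satisfies $T'=-c|U'|^2$. Hence $U'\in L^2$, and $U'(\pm\infty)=0$ because $U''$ is bounded. By dominated convergence, $AU$ and $\Sigma$ tend to $0$ at $\pm\infty$. The equation now gives $\nabla W(U)\to0$, and integrating $T'$ gives the limit of $W(U)$.
\end{proof}

\section{Results on the Speed of Spread}

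From now on $u$ is the solution of \eqref{sys} with continuous initial data $u_0:\R^d\to\B$. We begin with front-like data on the line, the setting of \cite{Engler}.

\begin{theorem}\label{line}
Assume \eqref{T}, let $d=1$, and let $b$ be a metastable state. There exist $0<c_*\le c^*<\infty$ such that, whenever $u_0(-\infty)=b$ and $u_0(+\infty)=0$,
\begin{gather}
\lim_{t\to\infty}\ \sup_{x\le-c^*t}|u(x,t)-b|=0,\label{outer}\\
\liminf_{t\to\infty}\ \frac1t\,\big|\{x<0:W(u(x,t))<W(b)\}\big|\ge c_* .\label{measure}
\end{gather}
\end{theorem}

So for every $\alpha\le1$ and every potential, states of lower energy take over the left half axis at a linear rate. The bound \eqref{outer} is a direct extension of \cite[Theorem 3.2]{Engler}. The new part is \eqref{measure}. For $\alpha>\frac12$ much more is true.

\begin{theorem}\label{seed}
Assume \eqref{T}, and let $\alpha>\frac12$ and $d\ge1$. There exist $\delta_*,R_*,c_*>0$ such that $|u_0|\le\delta_*$ on $B_{R_*}(0)$ implies
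\[
\lim_{t\to\infty}\ \sup_{|x|\le c_*t}|u(x,t)|=0,
\]
uniformly with respect to $u_0$. If in addition $u_0$ tends to a metastable state $b$ as $|x|\to\infty$, then $\sup_{|x|\ge c^*t}|u(x,t)-b|\to0$ for some $c^*<\infty$ independent of $u_0$.
\end{theorem}

In the first statement the data outside the seed are arbitrary elements of $\B$. They may describe other phases, periodic patterns, defects or disorder, and the same $c_*$ works in all cases. For the data of Theorem \ref{line}, placing seeds at all points far to the right gives $\sup_{x\ge-ct}|u(x,t)|\to0$ for $c<c_*$.

\begin{theorem}\label{sharp}
For every $\alpha\in(1,2)$ there is a potential on $\R^2$ that satisfies \eqref{W} and has a steady state $v\not\equiv0$ on $\R$ with $v(\pm\infty)=0$. For this potential the conclusions of Theorems \ref{liouville} and \ref{seed} fail in every dimension.
\end{theorem}

Hence, among the orders $\alpha\in(\frac12,2)$, a seed of the ground state invades all surroundings for all potentials if and only if $\alpha\le1$. The proof of Theorem \ref{seed} uses \eqref{T} only through Theorem \ref{liouville}. So for $\alpha>\frac12$ and any fixed $W$, the invasion property \eqref{inner} is equivalent to the Liouville property.

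\smallskip
Some questions remain open. We do not know whether Theorem \ref{seed} holds for $\alpha\le\frac12$. In that range our bound for the energy received from distant regions is no longer small compared with the energy lost at an interface. We also do not know whether Theorems \ref{waves} and \ref{line} hold for $\alpha>1$ without \eqref{T}. No claim is made that the wave is unique or that solutions converge to it.

\medskip
For $t\ge1$ define
\[
\cE=k[u]+W(u),\quad E_r=\rho_r*\cE,\quad D_r=\rho_r*|\partial_tu|^2,\quad F=\rho_1*|u|^2 .
\]
Note that $|u|^2\le C\cE$ by \eqref{W}. We compare local energy, flux and dissipation, in the spirit of \cite{GS}. The Liouville theorem enters through the following lemma, which says that the boundary of the ground state always dissipates energy.

\begin{lemma}\label{interface}
Assume \eqref{T}. There exist $\eta,\nu>0$ such that for all solutions and all $x\in\R^d$, $t\ge1$:

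a) if $|u(x,t)|\ge\delta_0$, then $F(x,t)\ge\eta$;

b) if $\eta/2\le F(x,t)\le\eta$, then $D_1(x,t)\ge\nu$.
\end{lemma}

\begin{proof}
By the gradient bound and Theorem \ref{liouville}, we can choose $\eta$ such that a) holds and $\rho_1*|v|^2\ge2\eta$ on $\R^d$ for every steady state $v\not\equiv0$. Suppose b) fails for every $\nu$. Then a sequence of translates $u_n(x_n+\cdot,t_n)$ converges locally, with all derivatives, to a function $v$ with
\[
\rho_1*|Av+\nabla W(v)|^2(0)=0,\qquad\eta/2\le\rho_1*|v|^2(0)\le\eta .
\]
This $v$ is a non-zero steady state, which contradicts the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Apply Proposition \ref{finite} a) with $a=b$ and one fixed $\delta$, and let $c^*=C_\delta+1$. If $t_n\to\infty$ and $x_n\le-c^*t_n$, every limit of $u(x_n+\cdot,t_n+\cdot)$ stays within $2\delta$ of $b$ for all times. By Proposition \ref{finite} b) it equals $b$. This proves \eqref{outer}.

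For \eqref{measure}, take $\delta$ so small that $8\delta^2<\eta$, $|b|-2\delta\ge\delta_0$, and $D^2W\ge\mu'I$ with $\mu'>0$ on the balls of radius $2\delta$ about $0$ and $b$. We also require
\begin{equation}\label{tangent}
W(\zeta)\ge W(\zeta_0)+\nabla W(\zeta_0)\cdot(\zeta-\zeta_0)\qquad(|\zeta_0|\le2\delta,\ \zeta\in\B).
\end{equation}
This holds for small $\delta$, since $W$ is convex near $0$ and has a positive lower bound away from $0$. By Proposition \ref{finite} there is $C_0$, depending on $u_0$, such that for $s\ge1$
\begin{equation}\label{cone}
|u(x,s)-b|\le2\delta\quad(x\le-C_0s),\qquad|u(x,s)|\le2\delta\quad(x\ge C_0s).
\end{equation}
Let $t$ be large, and put $\tau=\sqrt t$, $R=t^{3/\gamma}$ and $\chi=\rho_R/\rho_R(0)\le1$. The symbols $O$ and $o$ refer to $t\to\infty$ and may depend on $u_0$.

\smallskip
\emph{Step 1: total motion.}
Differentiate \eqref{sys} in time. Kato's inequality and \eqref{cone} give, in the sense of distributions,
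\[
(\partial_s+A)|\partial_su|\le-\mu'|\partial_su|+C\one_{|x|\le C_0s}.
\]
By \eqref{w1}, $|A\chi|\le\frac12\mu'\chi$ for large $t$. Testing with $\chi$, we get
\begin{equation}\label{motion}
\int\chi|\partial_su|\,dx\le C\big(C_0s+Re^{-\mu's/2}\big)=O(s)\qquad(\tau\le s\le t).
\end{equation}

\emph{Step 2: loss of energy.}
Let $\tau\le s\le t$. By \eqref{cone} and Lemma \ref{interface} a), we have $F(-C_0s,s)\ge\eta$ and $F(2C_0s,s)\le4\delta^2+o(1)<\eta$. So $F(y,s)=\eta$ at some point with $|y|\le R$, and there $D_1(y,s)\ge\nu$. Since $\rho_1(y-\cdot)\le C\chi$, it follows that $\int\chi|\partial_su|^2\ge\nu_1$, where $\nu_1>0$ does not depend on $u_0$. By \eqref{energy}, \eqref{gamma} and \eqref{motion},
\begin{equation}\label{loss}
\int\chi\big(\cE(\cdot,t)-\cE(\cdot,\tau)\big)\le-\nu_1(t-\tau)+O(R^{-\gamma}t^2)=-\nu_1t+o(t).
\end{equation}

\emph{Step 3: where the energy is lost.}
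Let $v=u(\cdot,\tau)$, $w=u(\cdot,t)-v$, and
\[
Y=W(v+w)-W(v)-\nabla W(v)\cdot w .
\]
Use \eqref{bilinear} with $k[w]\ge0$ and $Av=-\nabla W(v)-\partial_tu(\cdot,\tau)$. This shows that the left side of \eqref{loss} is at least
\[
\int\chi Y-2M\int\chi|\partial_tu(\cdot,\tau)|-CR^{-\gamma}\int\chi|w| .
\]
By \eqref{motion} the last two terms are $O(\tau)$ and $O(R^{-\gamma}t^2)$. Hence $\int\chi Y\le-\nu_1t+o(t)$.

Now $Y\ge0$ for $x\ge C_0\tau$ by \eqref{tangent}, and $Y\ge0$ for $x\le-C_0t$ by convexity near $b$. The interval $[-c^*\tau,C_0\tau]$ contributes $O(\tau)$. On the remaining interval $[-C_0t,-c^*\tau]$ we have $v=b+o(1)$ by \eqref{outer}, so $Y=W(u(\cdot,t))-W(b)+o(1)$ there. Since $W\ge0$, we conclude that
\[
W(b)\,\big|\{x<0:W(u(x,t))<W(b)\}\big|\ge\nu_1t-o(t).
\]
This is \eqref{measure}, with $c_*=\nu_1/W(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seed}]
\emph{Step 1: small energy forces dissipation.}
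Let $R\ge r_0$ and $t\ge1$, and put $H=\min\{1,(2F/\eta-1)_+\}$. Since $|\nabla F|\le C$, Lemma \ref{interface} shows that $H=1$ wherever $|u|\ge\delta_0$, and that $|\nabla H|\le CD_1$ almost everywhere. By \eqref{upper}, with $\kappa=0$ and $h=-\partial_tu$,
\begin{equation}\label{EH}
E_R\le C(\rho_R*H+D_R).
\end{equation}
By \eqref{w1}, the mean of $F$ over $B_R(x)$ is at most $CE_R(x,t)$. So there is $\epsilon_0>0$, independent of $R$, such that $E_R(x,t)\le\epsilon_0$ forces $H$ to vanish on at least half of $B_R(x)$. In that case Poincar\'e's inequality gives, for every $L\ge1$,
\begin{equation}\label{poincare}
\int_{B_{LR}(x)}H\le C_LR\int_{B_{LR}(x)}D_1 .
\end{equation}

We claim that there is $\nu_2>0$, independent of $R$, such that
\begin{equation}\label{coercive}
D_R(x,t)\ge\frac{\nu_2}R\,E_R(x,t)
\end{equation}
in each of the two cases
\[
\text{(i)}\quad E_R(x,t)=\epsilon_0,\qquad\qquad\text{(ii)}\quad E_R(\cdot,t)\le\epsilon_0\ \text{ on }\R^d .
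\]
In case (i), note that $\rho_R$ has mass at most $CL^{-\alpha}$ outside $B_{LR}$, and that $\rho_R*D_1\le CD_R$ by \eqref{w1}. Thus \eqref{EH} and \eqref{poincare} give $\epsilon_0\le C_LRD_R(x,t)+CL^{-\alpha}$. It remains to fix $L$ with $CL^{-\alpha}\le\epsilon_0/2$.

In case (ii), \eqref{poincare} holds with $L=1$ for every centre. Convolve it with $\rho_R$, and use that $\rho_R*\one_{B_R}$ is comparable to $R^d\rho_R$. This gives $\rho_R*H\le CRD_R$, and \eqref{coercive} follows from \eqref{EH}.

\smallskip
\emph{Step 2: dissipation dominates flux.}
By \eqref{energy}, \eqref{gamma} and Young's inequality,
\[
\partial_tE_R\le-\tfrac12D_R+CR^{-2\gamma}E_R .
\]
Since $2\gamma>1$, we can fix $R$ so large that
\begin{equation}\label{decay}
\partial_tE_R(x,t)\le-\frac{\nu_2}{4R}\,E_R(x,t)\qquad\text{in cases (i) and (ii).}
\end{equation}

\emph{Step 3: the region of small energy expands.}
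At $t=1$, the estimates \eqref{s1}, \eqref{s2} and $|Au|\le C$ give $E_R\le C\rho_R*|u|$. By Proposition \ref{basic}, $E_R(\cdot,1)\le C\rho_R*S(1)|u_0|$. Hence $E_R(0,1)<\epsilon_0$ if $\delta_*$ is small and $R_*$ is large.

By \eqref{w1}, $|\nabla E_R|\le C_2E_R/R$. Let $c_*=\nu_2/(16C_2)$ and $|\xi|\le2c_*$. By case (i) of \eqref{decay}, the function $t\mapsto E_R((t-1)\xi,t)$ has negative derivative whenever it equals $\epsilon_0$. So it never reaches this value, and
\begin{equation}\label{small}
E_R(x,t)<\epsilon_0\qquad\text{for }|x|\le2c_*(t-1).
\end{equation}

\emph{Step 4: convergence.}
Let $u_n$ be solutions with admissible data, and let $t_n\to\infty$ and $|x_n|\le c_*t_n$. A subsequence of $u_n(x_n+\cdot,t_n+\cdot)$ converges to a solution on $\R^d\times\R$. By \eqref{small}, this solution has $E_R\le\epsilon_0$ everywhere. Case (ii) of \eqref{decay} then gives $E_R(x,t)\le\epsilon_0e^{-\nu_2(t-s)/(4R)}$ for all $s<t$. So the limit vanishes, and $u_n(x_n,t_n)\to0$. This proves the first statement.

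The second statement is proved like \eqref{outer}, applying Proposition \ref{finite} in every direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Identify $\R^2$ with $\mathbb C$. Let $\psi\ge0$ be smooth, supported in $\{|\zeta-1|\le\frac12\}$, and equal to $1$ on $\{|\zeta-1|\le\frac14\}$. For any $h_0>0$ the potential $W=|\zeta|^2+h_0\psi$ satisfies \eqref{W} with $M=2$. On $H^{\alpha/2}(\R,\mathbb C)$ consider
\[
\mathcal I(v)=\int k[v]+W(v).
\]
Since $\alpha>1$, the functions in this space are H\"older continuous and vanish at $\pm\infty$. Their H\"older norm is at most $C\mathcal I(v)^{1/2}$, uniformly in $h_0$. Let $\mathcal C$ be the set of those $v$ that omit the value $1$ and have non-zero winding number about it. This set is open.

Let $v_0=1-e^{i\vartheta}$, where $\vartheta$ is smooth, equal to $0$ for $x\le0$ and to $2\pi$ for $x\ge1$. Then $v_0\in\mathcal C$, and $I_0=\mathcal I(v_0)$ does not depend on $h_0$. If $\mathcal I(v)\le I_0$ and $|v-1|\le\frac18$ at some point, then $\psi(v)=1$ on an interval whose length $\ell_0$ does not depend on $h_0$. Fix $h_0>I_0/\ell_0$. Then $\mathcal I(v)\le I_0$ implies $|v-1|>\frac18$ on $\R$.

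Let $v_n$ be a minimizing sequence in $\mathcal C$ with $\mathcal I(v_n)\le I_0$. By the H\"older and $L^2$ bounds, the set $\{|v_n|\ge\frac12\}$ is covered by a bounded number of unit intervals. After passing to a subsequence, it is covered by finitely many intervals $(x_n^j-\ell,x_n^j+\ell)$ of a fixed length whose mutual distances tend to infinity. We may also assume that $v_n(x_n^j+\cdot)\to v^j$ locally uniformly. By Fatou's lemma, $\mathcal I(v^j)\le\inf_{\mathcal C}\mathcal I$ for each $j$.

Outside these intervals $v_n$ stays in the disc $\{|\zeta|\le\frac12\}$, and so does $v^j$ outside $(-\ell,\ell)$. For large $n$, the winding number of $v_n$ is therefore the sum of those of the $v^j$. So some $v=v^j$ belongs to $\mathcal C$, and it minimizes $\mathcal I$ there.

As $\mathcal C$ is open, $Av+\nabla W(v)=0$. The bounded function $v$ is smooth by \eqref{smoothing}. At a maximum point of $|v|$ we have $v\cdot Av\ge0$, hence $v\cdot\nabla W(v)\le0$, and so $|v|\le2$. Finally, for large $y$ the steady state $x\mapsto v(x_1-y)$ on $\R^d$ is as small as we please on any given ball. It is not zero, and it violates \eqref{inner}.
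\end{proof}

\section{Facts About Fractional Gradient Systems}

The material in this section does not depend on the results above. The semigroup $S(t)=e^{-tA}$ is the convolution with a symmetric stable density. On H\"older spaces it satisfies the standard estimate
\begin{equation}\label{smoothing}
\|S(t)w\|_{C^{s+\alpha/2}}\le C_s(1+t^{-1/2})\|w\|_{C^s}\qquad(s\ge0).
\end{equation}
By \eqref{W}, the map $N(\zeta)=\zeta-\nabla W(\zeta)/\lambda$ sends $\B$ into itself when $\lambda$ is large. Fix such a $\lambda>\max_\B\|D^2W\|$, and let $Q$ be the Lipschitz constant of $N$ on $\B$. A mild solution of \eqref{sys} is a bounded continuous solution of
\begin{equation}\label{mild}
u(\cdot,t)=e^{-\lambda t}S(t)u_0+\int_0^t\lambda e^{-\lambda(t-s)}S(t-s)N(u(\cdot,s))\,ds .
\end{equation}

\begin{proposition}\label{basic}
For continuous $u_0:\R^d\to\B$ there is a unique mild solution. It is global, takes values in $\B$, and satisfies $|u(\cdot,t)|\le e^{\lambda Qt}S(t)|u_0|$. For $t\ge1$ it is smooth, and each derivative is bounded independently of $u_0$.
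\end{proposition}

\begin{proof}
The right side of \eqref{mild} is an average of points of $\B$, so the Picard iterates stay in $\B$. They converge on every bounded time interval. Uniqueness and the pointwise bound follow from the Lipschitz property of $N$ and from $N(0)=0$. Repeated use of \eqref{smoothing} in \eqref{mild} bounds the spatial derivatives. The equation then bounds the time derivatives.
\end{proof}

Consequently every sequence of translates of solutions to times $t_n\ge1$ has a subsequence that converges locally with all derivatives. By dominated convergence, $Au$, $k[u]$ and convolutions with $\rho_r$ pass to the limit.

The next result adapts the barrier of \cite{Engler}, a moving stable distribution function, to the distance from a well.

\begin{proposition}\label{finite}
Let $a$ be the ground state or a metastable state. For every sufficiently small $\delta>0$ there is $C_\delta$ such that the following hold.

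a) If $\omega$ is a unit vector and $|u_0-a|\le\delta$ for $x\cdot\omega\le0$, then $|u(x,t)-a|\le2\delta$ for $x\cdot\omega\le-C_\delta(1+t)$.

b) A solution on $\R^d\times\R$ with $|u-a|\le2\delta$ is identically equal to $a$.
\end{proposition}

\begin{proof}
Since $\|DN(a)\|<1$, there is $q<1$ such that $|N(\zeta)-a|\le q|\zeta-a|$ for $|\zeta-a|\le2\delta$. In b), letting the initial time in \eqref{mild} tend to $-\infty$ gives $\sup|u-a|\le q\sup|u-a|$, so $u\equiv a$.

For a), note that $|N(\zeta)-a|\le\Theta(|\zeta-a|)$ on $\B$, where
\[
\Theta(z)=\min\{2M,\ qz+Q(z-2\delta)_+\}
\]
is nondecreasing and Lipschitz. So $z=|u-a|$ satisfies \eqref{mild} with ``$\le$'' and with $\Theta$ in place of $N$. Let $\Phi$ be the distribution function of the symmetric $\alpha$-stable law on $\R$, and put
\[
\bar z(x,t)=\delta+4M\,\Phi\big((x\cdot\omega+ct)/\ell\big),\qquad c>0 .
\]
Then $\bar z\ge z$ at $t=0$, $\partial_t\bar z\ge0$, and $|A\bar z|\le C\ell^{-\alpha}$. We want
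\[
\partial_t\bar z+A\bar z+\lambda\big(\bar z-\Theta(\bar z)\big)\ge0 .
\]
Where $\bar z\le2\delta$ or $\bar z\ge3M$, we have $\bar z-\Theta(\bar z)\ge\min\{(1-q)\delta,M\}$, and it suffices to fix $\ell$ large. Elsewhere $\Phi'$ has a positive lower bound, and it suffices to take $c$ large. Gronwall's lemma for $\sup_x(z-\bar z)_+$ now gives $z\le\bar z$, which implies a).
\end{proof}

\begin{lemma}\label{weights}
For $r\ge1$ and $x\in\R^d$,
\begin{gather}
|\nabla\rho_r|\le Cr^{-1}\rho_r,\qquad|A\rho_r|\le Cr^{-\alpha}\rho_r,\qquad\rho_r*\rho_1\le C\rho_r,\label{w1}\\
\int\big(\rho_r(x+z)^{1/2}-\rho_r(x)^{1/2}\big)^2K(z)\,dz\le Cr^{-\alpha}\rho_r(x),\label{w2}\\
\int|\rho_r(x+z)-\rho_r(x)|\min(1,|z|)\,K(z)\,dz\le Cr^{-\gamma}\rho_r(x).\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $X=r+|x|$, so that $\rho_r(x)$ is comparable to $r^\alpha X^{-d-\alpha}$. Split each integral at $|z|=X/2$.

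For $|z|\le X/2$ and $j\le2$, the $j$-th derivatives of $\rho_r$ at $x+z$ are bounded by $CX^{-j}\rho_r(x)$, and similarly for $\rho_r^{1/2}$. Taylor's formula then bounds the inner parts. In \eqref{w3} one uses $|z|/X\le(|z|/X)^\gamma$ for $1\le|z|\le X/2$.

For $|z|>X/2$, both $K(z)$ and $\rho_1(z)$ are at most $CX^{-d-\alpha}\le Cr^{-\alpha}\rho_r(x)$. Since $\int\rho_r=1$ and $\int_{|z|>X/2}K\le Cr^{-\alpha}$, the outer parts are at most $Cr^{-\alpha}\rho_r(x)$.
\end{proof}

The last result is the local energy balance.

\begin{proposition}\label{balance}
Let $\chi$ be a positive multiple of a translate of $\rho_r$. For $v,w\in C_b^\infty(\R^d,\R^m)$ put
\[
\Gamma_v(x)=\tfrac12\int(\chi(x)-\chi(y))\,(v(x)-v(y))\,K(x-y)\,dy .
\]
Then
\begin{gather}
\int\chi\big(k[v+w]-k[v]-k[w]\big)=\int w\cdot(\chi Av-\Gamma_v),\label{bilinear}\\
|\Gamma_v|\le Cr^{-\gamma}\|v\|_{C^1}\,\chi,\qquad\int\frac{|\Gamma_v|^2}{\chi}\le Cr^{-2\gamma}\int\chi\big(k[v]+|v|^2\big).\label{gamma}
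\end{gather}
Solutions of \eqref{sys} satisfy, for $t\ge1$,
\begin{equation}\label{energy}
\frac d{dt}\int\chi\big(k[u]+W(u)\big)=-\int\chi|\partial_tu|^2-\int\partial_tu\cdot\Gamma_u .
\end{equation}
\end{proposition}

\begin{proof}
The left side of \eqref{bilinear} equals $\frac12\iint\chi(x)(v(x)-v(y))\cdot(w(x)-w(y))K$. Exchange $x$ and $y$ in the term containing $w(y)$. The result is the principal value of $\frac12\iint(\chi(x)+\chi(y))(v(x)-v(y))\cdot w(x)K$, which is the right side. Identity \eqref{energy} follows by taking $v=u$ and $w=\partial_tu$.

The first bound in \eqref{gamma} is immediate from \eqref{w3}. For the second, the Cauchy--Schwarz inequality and \eqref{w3} give
\[
\int\frac{|\Gamma_v|^2}\chi\le Cr^{-\gamma}\iint\frac{|\chi(x)-\chi(y)|}{\min(1,|x-y|)}\,|v(x)-v(y)|^2K(x-y)\,dx\,dy .
\]
For $|x-y|\le1$ the quotient is at most $Cr^{-1}\chi(x)$, so this part of the double integral is at most $Cr^{-1}\int\chi k[v]$. For $|x-y|>1$, use $|v(x)-v(y)|^2\le2|v(x)|^2+2|v(y)|^2$. By symmetry and \eqref{w3}, this part is at most $Cr^{-\gamma}\int\chi|v|^2$.
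\end{proof}

\end{document}
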